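\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\def\psiM{\psi_{\max}}
\def\psim{\psi_{\min}}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A multiplier for the Euler-Poisson-alignment system]
{A multiplier proof of the critical thresholds in the Euler-Poisson-alignment system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the global regularity theorem of Bhatnagar, Liu and Tan for the Euler-Poisson-alignment system with a repulsive force and a constant background. Earlier proofs confine trajectories to a region of the phase plane, with a comparison argument for each piece of its boundary. We instead test the equations along a characteristic against one function $\xi$ of time. This gives an explicit lower bound on the Jacobian of the flow, valid for all times, for every strength of alignment, and in the presence of vacuum. The admissible conditions reduce to $\int_0^\infty\xi>0$, and the bounds on the solution are uniform in time. The same identity yields the companion theorems on finite time breakdown and on weakly singular alignment.
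\end{abstract}
\maketitle

\section{Introduction}\label{intro}
We consider the Euler-Poisson-alignment (EPA) system
\begin{subequations}\label{EPA}
\begin{align}
&\rho_t+(\rho u)_x=0,\\
&u_t+uu_x=-k\phi_x+\int_\T\psi(x-y)\big(u(y)-u(x)\big)\rho(y)\,dy,\\
&-\phi_{xx}=\rho-c,
\end{align}
\end{subequations}
on the torus $\T$ of length one, with initial data $(\rho_0\ge0,u_0)$. The electric force is repulsive, $k>0$, and the background is the conserved mass $c=\int_\T\rho_0>0$. The influence function $\psi\ge0$ is even. Its size is measured against
\[\lambda=2\sqrt{k/c}.\]

Whether a solution stays smooth depends on the position of its data relative to a \emph{critical threshold}. The sharp threshold was found in \cite{ELT01} for $\psi\equiv0$, and in \cite{BL20} for linear damping, which corresponds to constant $\psi$. For $k=0$ we refer to \cite{TT14,CCTT16} when $\psi$ is bounded, and to \cite{Tan20} when it is only integrable. With both forces present, one has to control an oscillator whose damping $\psi*\rho$ is nonlocal and is known only to lie in an interval.

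Bhatnagar, Liu and Tan \cite{BLT} solved this problem by gluing arcs of two linear systems into the boundary of an invariant region. They treat weak, strong and medium alignment in turn: they compute the arcs, find \emph{admissible conditions} under which the arcs close up, and exclude a crossing of each arc. Luan, Tan and Wu \cite{LTW} gave a second proof, for positive $\rho_0$ and $\psi$, based on the Lyapunov functions of \cite{BL20,CKKT}. It divides the phase plane into four parts, each with a comparison principle and a Lyapunov function defined by a nonlinear ODE. That proof also covers variable backgrounds, which we do not consider.

Our proof needs no comparison of trajectories and no invariant region. In units where $k=c=1$, let $\xi$ solve
\[\xi''+\max\{\psim\xi',\psiM\xi'\}+\xi=0,\qquad \xi(0)=0,\quad\xi'(0)=1,\]
where $\psim\le\psi\le\psiM$. One differentiation (Lemma \ref{key}) shows that the Jacobian $J=\rho_0/\rho$ of the flow satisfies
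\begin{equation}\label{introbound}
J(t)\ \ge\ \xi'(t)+(u_{0x}+\psi*\rho_0)\,\xi(t)+\rho_0\int_0^t\xi .
\end{equation}
The solution is therefore global if the right side stays positive. What remains is to recognize the hypotheses of \cite{BLT} in this criterion. Their admissible conditions say that $\int_0^\infty\xi>0$, and their arcs form the envelope of the lines on which the right side of \eqref{introbound} vanishes.

The thresholds proved below are those of \cite{BLT}, and the tools are classical. The linearization along characteristics goes back to \cite{ELT01}; for the Lagrangian approach to related thresholds see \cite{CCZ16,CT26}. Pairing a linear system with an adjoint solution, and choosing the worst coefficient at each instant, is the basic device of optimal control \cite{PBGM}. Equations whose damping switches with the sign of the derivative appear in the theory of two-point boundary value problems \cite{BSW}. Boundaries made of extremal trajectories are known for general planar control systems \cite{MRL}. Our contribution is the bound \eqref{introbound} and the derivation of the thresholds from it.

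Section \ref{results} states the theorems. Section \ref{bounded} treats bounded $\psi$; the proof of the main result, Theorem \ref{gs}, ends in Section \ref{global}. Section \ref{singular} treats integrable $\psi$.

\section{Main Results}\label{results}
In terms of the quantity $G=u_x+\psi*\rho$ of \cite{CCTT16}, system \eqref{EPA} reads
\begin{equation}\label{Gsys}
G_t+(Gu)_x=k(\rho-c),\qquad \rho_t+(\rho u)_x=0,\qquad u_x=G-\psi*\rho .
\end{equation}
The only result on this system that we quote is the standard local theory, from which the earlier proofs also start. It is stated in this form in \cite[Theorem 2.1]{BLT}. For the energy estimates behind it, see \cite[Theorem 2.1]{Tan20} and \cite[Theorem 2.1]{LTW}.

\begin{theorem}[Local wellposedness]\label{local}
Let $\psi\in L^1(\T)$ and
\begin{equation}\label{data}
G_0,\rho_0\in H^s(\T),\qquad s>\tfrac12,\qquad\rho_0\ge0 .
\end{equation}
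Then \eqref{Gsys} has a solution with $G,\rho\in C([0,T);H^s)$ and $u\in C([0,T);H^{s+1})$ on a maximal interval $[0,T)$. If $T<\infty$, then $\int_0^T(\|G\|_{L^\infty}+\|\rho\|_{L^\infty})\,dt=\infty$.
\end{theorem}

Suppose first that
\begin{equation}\label{psibd}
0\le\psim\le\psi\le\psiM .
\end{equation}
We recall the regions of \cite{BLT}. Starting at the origin, follow the system
\begin{equation}\label{aux}
p'=k-kcq,\qquad q'=p-\beta q
\end{equation}
backward in time. Use $\beta=c\psiM$ until $q=1/c$ (the arc $C_1$), then $\beta=c\psim$ until $q=1/c$ again (the arc $C_2$), and then $\beta=c\psiM$ until $q=0$ (the arc $C_3$). Let $\Sigma^*$ be the open set enclosed by these arcs and the $p$-axis. If $\psim\ge\lambda$, then $C_2$ goes to infinity, there is no $C_3$, and $\Sigma^*$ is the part of $\{q>0\}$ to the right of $C_1\cup C_2$. Our proof includes the fact that this construction is well defined. With
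\[F(p,q)=\Big(\frac pq,\frac1q\Big),\qquad g(\beta)=\frac{\beta-\sqrt{\beta^2-4kc}}2,\]
the \emph{subcritical region} is
\[
\Sigma=\begin{cases}F(\Sigma^*),&\psim<\lambda,\\
F(\Sigma^*)\cup\{(G,0):G>g(c\psim)\},&\psim\ge\lambda.\end{cases}
\]
In the three cases below, this is the set called $\Sigma_1$, $\Sigma_2$, $\Sigma_3$ in \cite{BLT}. Put
\[\hat z=\sqrt{(\lambda/\psiM)^2-1},\qquad\tilde z=\sqrt{(\lambda/\psim)^2-1}.\]
Expressions in $\hat z,\tilde z$ are understood as limits at $0$ and $\infty$, and $\tan^{-1}(iy)/(iy)=\tanh^{-1}(y)/y$.

\begin{theorem}[Global solutions]\label{gs}
Assume \eqref{data}, \eqref{psibd} and one of the following.
\begin{enumerate}
\item \emph{Weak alignment:} $\psiM<\lambda$ and
\begin{equation}\label{weak}
\psiM-\psim<\frac{e^{\frac{\tan^{-1}\hat z}{\hat z}}\big(1-e^{-\frac\pi{\tilde z}-\frac\pi{\hat z}}\big)}{2\big(1+e^{-\frac\pi{\tilde z}}\big)}\,\lambda .
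\end{equation}
\item \emph{Strong alignment:} $\psim\ge\lambda$.
\item \emph{Medium alignment:} $\psim<\lambda\le\psiM$ and
\begin{equation}\label{medium}
\psiM-\psim<\frac{e^{\frac{\tan^{-1}\hat z}{\hat z}}}{2\big(1+e^{-\frac\pi{\tilde z}}\big)}\,\lambda .
\end{equation}
\end{enumerate}
If $(G_0(x),\rho_0(x))\in\Sigma$ for all $x\in\T$, then the solution is global, and $G$ and $\rho$ are bounded on $[0,\infty)\times\T$.
\end{theorem}

Now draw the arcs with $\psim$ and $\psiM$ exchanged. Let $\Delta^*$ be the open part of $\{q>0\}$ outside them, or to their left if the second arc goes to infinity. The \emph{supercritical region} is
\[
\Delta=\begin{cases}F(\Delta^*)\cup\{(G,0):G\in\R\},&\psiM<\lambda,\\
F(\Delta^*)\cup\{(G,0):G<g(c\psiM)\},&\psiM\ge\lambda.\end{cases}
\]

\begin{theorem}[Finite time breakdown]\label{ftb}
Assume \eqref{data} and \eqref{psibd}. If $(G_0(x_0),\rho_0(x_0))\in\Delta$ for some $x_0$, then $T<\infty$. Moreover, there is a characteristic along which $G\to-\infty$ and $u_x\to-\infty$ as $t\to T$, while $\rho\to\infty$ or $\rho\equiv0$.
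\end{theorem}

Finally, let $\psi\ge0$ be merely integrable. Let $\psi^*$ be its decreasing rearrangement on $(0,1]$, and $\gamma=\int_{1/2}^1\psi^*$. In place of \eqref{psibd} we now \emph{define}
\begin{equation}\label{effective}
\psim=2\gamma,\qquad\psiM=2(\|\psi\|_{L^1}-\gamma).
\end{equation}
Construct $\Sigma^*_L$ like $\Sigma^*$, but start at $(\frac12\psiM,\frac1{2c})$ and replace the $p$-axis by the line $q=\frac1{2c}$.

\begin{theorem}[Weakly singular alignment]\label{ws}
Assume \eqref{data} and $0\le\psi\in L^1(\T)$, and adopt \eqref{effective}. In the weak and medium cases, assume \eqref{weak} and \eqref{medium} respectively, with the left side doubled. In the strong case, assume
\begin{equation}\label{wsstrong}
2(\psiM-\psim)<\tfrac\lambda2\,e^{\frac{\tan^{-1}\hat z}{\hat z}} .
\end{equation}
If $(G_0(x),\rho_0(x))\in F(\Sigma^*_L)$ for all $x\in\T$, then the solution is global, $\rho<2c$, and $G$ is bounded on $[0,\infty)\times\T$.
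\end{theorem}

\begin{remark}
Condition \eqref{wsstrong} is not listed in the corresponding statement of \cite{BLT}, although it occurs in the first step of the construction there. It holds exactly when $C_2$ enters $\{q>1/c\}$ (see Section \ref{wsproof}), so the region is not defined without it.
\end{remark}

\section{The EPA system with bounded alignment influence}\label{bounded}
Replace $(t,\rho,u,G,\psi)$ by $(\sqrt{kc}\,t,\ \rho/c,\ u/\sqrt{kc},\ G/\sqrt{kc},\ 2\psi/\lambda)$, and $(p,q)$ by $(\sqrt{c/k}\,p,\ cq)$. This preserves all the statements above, so we assume from now on that
\[k=c=1,\qquad\lambda=2,\qquad\text{and write}\quad m=\psim,\quad M=\psiM .\]

Let $x(t)$ be the characteristic $\dot x=u(t,x)$, $x(0)=\alpha$. Since $u$ is $C^1$ in $x$, the Jacobian $J=\partial_\alpha x$ is positive for $t<T$ and satisfies $J'=u_xJ$. Along the characteristic put $W=JG$ and $a=\psi*\rho$. Then \eqref{Gsys} becomes $\rho J=\rho_0$ together with the linear system
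\begin{equation}\label{lin}
W'=\rho_0-J,\qquad J'=W-aJ,\qquad W(0)=G_0,\quad J(0)=1 .
\end{equation}
As $\rho$ has mass one, \eqref{psibd} gives $m\le a\le M$.

\subsection{A lower bound on the Jacobian}
Define the multiplier $\xi$ by
\begin{equation}\label{xi}
\xi''+\beta\xi'+\xi=0,\quad\xi(0)=0,\quad\xi'(0)=1,\qquad
\beta(t)=\begin{cases}M,&\xi'(t)\ge0,\\ m,&\xi'(t)<0.\end{cases}
\end{equation}
The term $\beta\xi'$ is a Lipschitz function of $\xi'$, so there is a unique solution $\xi\in C^2([0,\infty))$. Let $\Xi(t)=\int_0^t\xi$.

\begin{lemma}\label{key}
If $t<T$ and $m\le a\le M$ on $[0,t]$, then
\[J(t)\ge\ell(t,\alpha):=\xi'(t)+G_0(\alpha)\,\xi(t)+\rho_0(\alpha)\,\Xi(t).\]
\end{lemma}
\begin{proof}
Evaluate $\xi,\xi',\xi'',\Xi,\beta$ at $t-\tau$, and $J,W,a$ at $\tau$. By \eqref{lin} and \eqref{xi},
\begin{equation}\label{identity}
\frac d{d\tau}\big(\xi'J+\xi W+\Xi\rho_0\big)=-(\xi''+a\xi'+\xi)J=(\beta-a)\,\xi'J\ge0 .
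\end{equation}
Integrate over $0\le\tau\le t$.
\end{proof}

To express the bound in the $(p,q)$ plane, set
\[L_t(p,q)=\xi(t)\,p+\xi'(t)\,q+\Xi(t).\]
Thus $\ell=\rho_0\,L_t(G_0/\rho_0,1/\rho_0)$ wherever $\rho_0>0$.

\subsection{Weak, strong and medium alignment}\label{shape}
We assume that $m$ and $M$ are not both zero, since otherwise \eqref{weak} fails. Between its critical points, $\xi$ is an ordinary damped oscillation. The Wronskian $E=\xi'^2-\xi\xi''$ is continuous and satisfies $E'=-\beta E$ between these points, so
\begin{equation}\label{wronski}
\xi'^2-\xi\xi''=e^{-\int_0^t\beta}>0 .
\end{equation}

At first $\xi=e^{-Mt/2}\sin(\omega t)/\omega$, where $\omega=\sqrt{1-M^2/4}$ may be zero or imaginary. It increases until the time $t_1=\tan^{-1}(\hat z)/\omega$. There $\xi''=-\xi$, so \eqref{wronski} gives
\[A:=\xi(t_1)=e^{-Mt_1/2}=e^{-\frac{\tan^{-1}\hat z}{\hat z}} .\]
Recall how a solution of $y''+by'+y=0$ moves when released from rest at $y_0$. If $b\ge2$, it tends monotonically to $0$. If $0\le b<2$, it next comes to rest at $-e^{-\pi/z}y_0$, where $z=\sqrt{4/b^2-1}$. Accordingly, put
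\[
\mu=\begin{cases}e^{-\pi/\tilde z},&m<2,\\0,&\text{otherwise},\end{cases}
\qquad
\theta=\begin{cases}e^{-\pi/\tilde z-\pi/\hat z},&m,M<2,\\0,&\text{otherwise}.\end{cases}
\]
Then $\xi$ falls from $A$ to $-\mu A$ on an interval $(t_1,t_2)$, and rises to $0$ on an interval $(t_2,t_3)$. Here $t_2=t_3=\infty$ if $m\ge2$, and $t_3$ is finite exactly when $m,M<2$. In that case \eqref{xi} starts afresh at $t_3$, and the next maximum is $\theta A$. By positive homogeneity, $\xi(t+t_3)=\theta\xi(t)$.

Since $\theta<1$, both $\xi$ and $\xi'$ decay exponentially in every case. Hence, locally uniformly in $(p,q)$,
\[L_t\to I:=\int_0^\infty\xi\qquad\text{as }t\to\infty .\]
Since $L_t-I=\xi p+\xi'q-\int_t^\infty\xi$, we also have
\begin{equation}\label{period}
L_{t+t_3}-I=\theta\,(L_t-I)\qquad\text{if }t_3<\infty .
\end{equation}

\begin{lemma}\label{admissible}
We have $L_t(m,1)\ge I$ and $L_t(M,1)\ge I$ for all $t\ge0$, and
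\begin{equation}\label{I}
I=1-(M-m)\,\frac{A(1+\mu)}{1-\theta}.
\end{equation}
In each case of Theorem \ref{gs}, $I>0$.
\end{lemma}
\begin{proof}
For $b\in\{m,M\}$, equation \eqref{xi} gives
\begin{equation}\label{monotone}
L_0(b,1)=1,\qquad\partial_tL_t(b,1)=(b-\beta)\,\xi'\le0 .
\end{equation}
This proves the first claim. Taking $b=M$ and integrating, we find that $1-I$ is $M-m$ times the total descent of $\xi$, which is $A(1+\mu)(1+\theta+\theta^2+\cdots)$. This is \eqref{I}. Conditions \eqref{weak} and \eqref{medium} state precisely that its right side is positive. In the strong case, $\xi>0$ on $(0,\infty)$.
\end{proof}

\subsection{The subcritical region}
For $0\le\delta<1$, construct $\Sigma^*_\delta$ like $\Sigma^*$, but start at $(M\delta,\delta)$ and replace the $p$-axis by the line $q=\delta$. Thus $\Sigma^*=\Sigma^*_0$ and $\Sigma^*_L=\Sigma^*_{1/2}$. Theorem \ref{gs} needs only $\delta=0$.

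\begin{proposition}\label{region}
If $I>\delta$, then $\Sigma^*_\delta$ is well defined and equals
\[K=\{(p,q):L_t(p,q)>\delta\ \text{ for all }t\ge0\}.\]
\end{proposition}
\begin{proof}
The set $K$ is convex. It lies in $\{q>\delta\}$ because $L_0=q$, and it is open because $L_t\to I>\delta$. By Lemma \ref{admissible} it contains $(m,1)$ and $(M,1)$.

\smallskip
\textbf{Step 1:} \emph{The envelope of the lines $L_t=\delta$.}
Let $\Gamma=(P,Q)$ solve the time reversal of \eqref{aux}, with the coefficient $\beta(t)$ of \eqref{xi}:
\[P'=Q-1,\qquad Q'=\beta Q-P,\qquad\Gamma(0)=(M\delta,\delta).\]
Then
\begin{equation}\label{envelope}
\xi P+\xi'Q+\Xi=\delta,\qquad\xi'P+\xi''Q+\xi=0 .
\end{equation}
Indeed, both identities hold at $t=0$, and the left sides are continuous. Between the switches of $\beta$, their derivatives are $(\xi''+\beta\xi'+\xi)Q=0$ and $(\xi''+\beta\xi'+\xi)'Q=0$. By \eqref{wronski}, $\Gamma(t)$ is therefore the \emph{only} point at which $L_t=\delta$ and $\partial_tL_t=0$.

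\smallskip
\textbf{Step 2:} \emph{The envelope traces the arcs.}
Statements involving $t_2$ are to be omitted when $t_2=\infty$. The second identity in \eqref{envelope} can be written as
\begin{equation}\label{sign}
\xi'Q'=\xi\,(1-Q).
\end{equation}
Hence $Q(t_1)=Q(t_2)=1$. For $b\in\{m,M\}$ we have $L_{t_j}(\Gamma(t_j))=\delta<L_{t_j}(b,1)$. Since $\xi(t_1)>0>\xi(t_2)$, this means
\begin{equation}\label{between}
P(t_1)<b<P(t_2).
\end{equation}
So $Q$ crosses $1$ upward at $t_1$ and downward at $t_2$. Where $\xi'\neq0$, \eqref{sign} is a linear homogeneous equation for $1-Q$, which thus keeps its sign. It follows that on $(0,t_3)$ the function $1-Q$ has the sign of $\xi'$, and $Q'$ has the sign of $\xi$. In particular $\beta$ switches exactly when $Q=1$, as in the definition of the arcs.

If $t_3<\infty$, then \eqref{period} gives $\delta-I=\theta(Q(t_3)-I)$, so $Q(t_3)<\delta$. If $t_3=\infty$, then after the last switch $Q-1$ is a nonzero solution of $y''-\beta y'+y=0$ with $\beta\ge2$, so it is unbounded. Thus either $C_2$ goes to infinity, or $C_3$ reaches $q=\delta$ before time $t_3$. The union of the arcs is
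\[C=\{\Gamma(t):0\le t<t_3,\ Q(t)\ge\delta\}.\]
This curve is simple: $P$ is strictly monotone on each arc, only $C_2$ enters $\{q>1\}$, and $Q'=MQ-P$ has opposite signs on $C_1$ and $C_3$. So $C$ cuts $\{q>\delta\}$ into two components. By \eqref{between}, $\Sigma^*_\delta$ is the one that contains $(M,1)$.

\smallskip
\textbf{Step 3:} \emph{The two sets agree.}
The convex set $K$ contains $(M,1)$ and misses $C$, by \eqref{envelope}. Hence $K\subset\Sigma^*_\delta$. If the inclusion were strict, the connected set $\Sigma^*_\delta$ would contain a point $v\in\partial K$. Then $t\mapsto L_t(v)$ attains the minimum value $\delta$ at some time $t$. We have $t>0$ since $L_0(v)>\delta$. We have $t<t_3$ since otherwise \eqref{period} would give $L_{t-t_3}(v)<\delta$. At this minimum $\partial_tL_t(v)=0$, so $v=\Gamma(t)\in C$ by Step 1. This is a contradiction.
\end{proof}

\subsection{Global smooth solutions}\label{global}
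\begin{proof}[Proof of Theorem \ref{gs}]
We claim that, for some $\varepsilon>0$,
\begin{equation}\label{positive}
\ell>0\quad\text{and}\quad\ell\ge\varepsilon\rho_0\qquad\text{on }[0,\infty)\times\T .
\end{equation}
Let $S\subset\T$ be a compact set on which $\rho_0>0$, and put $L_\infty=I$. By Lemma \ref{admissible} and Proposition \ref{region}, the function $\ell/\rho_0=L_t(G_0/\rho_0,1/\rho_0)$ is positive and continuous on the compact set $[0,\infty]\times S$. So \eqref{positive} holds for $\alpha\in S$. In the weak and medium cases we take $S=\T$.

In the strong case we take $S=\{G_0\le g\}$, where $g=g(m)>0$ satisfies $g+1/g=m$. The function $h=\xi'+g\xi$ is positive on $[0,t_1]$ and solves $h'=-h/g$ afterwards, so it is always positive. Since $\xi\ge0$, we have $\ell\ge h+\rho_0\Xi>0$ outside $S$. Also $h/\|\rho_0\|_{L^\infty}+\Xi$ is positive and tends to $I$, so it has a positive lower bound. This proves \eqref{positive}.

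Lemma \ref{key} now gives $\rho=\rho_0/J\le1/\varepsilon$. If $T$ were finite, then $J\ge\min_{[0,T]\times\T}\ell>0$, while $W$ would be bounded by the linearity of \eqref{lin}. Then $G=W/J$ would be bounded, contrary to Theorem \ref{local}. Hence $T=\infty$.

Finally, since $a$ and $\rho$ are bounded, there is $R>0$ such that along every characteristic
\[G'=-G^2+aG+\rho-1\le-\tfrac12G^2\qquad\text{whenever }|G|\ge R .\]
So $G\le\max\{R,\max G_0\}$. Also $G>-R$, because otherwise $G$ would reach $-\infty$ in finite time.
\end{proof}

\begin{remark}
Equality holds in \eqref{identity} for $a(\tau)=\beta(t-\tau)$. Thus no criterion for the positivity of $J$ that uses only \eqref{lin} and $m\le a\le M$ can improve on the condition $\ell>0$.
\end{remark}

\subsection{Finite time breakdown}
\begin{proof}[Proof of Theorem \ref{ftb}]
Exchange $m$ and $M$ in \eqref{xi}. This reverses the inequalities in \eqref{identity} and \eqref{monotone}. Hence $J\le\ell$, and $T<\infty$ will follow once $\ell(t,x_0)\le0$ for some $t$.

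Suppose that $\rho_0(x_0)>0$. The description of $\xi$ in Section \ref{shape} did not use the order of $m$ and $M$. Proposition \ref{region} used it only to place $(m,1)$ and $(M,1)$ in $K$. If $\psiM>0$, we now have $L_t(b,1)\ge1$ and $I\ge1$, so the proposition applies to the exchanged arcs with $\delta=0$. If $\psiM=0$, its conclusion is immediate: $L_t=1+p\sin t+(q-1)\cos t$, and the arcs form the circle $p^2+(q-1)^2=1$. In both cases $\Delta^*$ is disjoint from $K$, as required.

Suppose that $\rho_0(x_0)=0$, so that $\ell=\xi'+G_0\xi$. If $\psiM<2$, then $\ell<0$ at the first positive zero of $\xi$. If $\psiM\ge2$, then after $t_1$ the multiplier decays from rest with constant damping $\psiM$. So $\xi>0$ and $\xi'/\xi\to-g(\psiM)$, and $\ell<0$ for large $t$.

It remains to describe the singularity. By \eqref{lin}, $W$ and $J$ are Lipschitz in $t$, uniformly in $\alpha$, and so extend continuously to $[0,T]\times\T$. Theorem \ref{local} forces $J(T,\alpha)=0$ for some $\alpha$. On this characteristic $\rho=\rho_0/J$ tends to $\infty$ or vanishes identically, and $W(T)=\lim_{t\to T}J'\le0$. If $W(T)<0$, then $G=W/J\to-\infty$. If $W(T)=0$, then $\rho_0(\alpha)>0$, since otherwise uniqueness for \eqref{lin} would give $J\equiv0$. Then $W\sim-\rho_0(T-t)$ and $J=O((T-t)^2)$, and again $G\to-\infty$. Lastly, $u_x=G-a\le G$.
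\end{proof}

\section{The EPA system with weakly singular alignment influence}\label{singular}
We keep the normalization $k=c=1$, and now $m=2\gamma$ and $M=2(\|\psi\|_{L^1}-\gamma)$. As in \cite{BLT}, the plan is to propagate the bound $\rho\le2$ and to combine it with the conservation of mass.

\subsection{Bounds on $\psi*\rho$}
\begin{lemma}\label{conv}
If $0\le\rho\le2$ and $\int_\T\rho=1$, then $m\le\psi*\rho\le M$.
\end{lemma}
\begin{proof}
Let $\sigma=\psi^*(\frac12)$. Since $\rho-1$ has mean zero and $|\rho-1|\le1$,
\[\big|\psi*\rho-\|\psi\|_{L^1}\big|=\big|(\psi-\sigma)*(\rho-1)\big|\le\int_0^1|\psi^*-\sigma|=\|\psi\|_{L^1}-2\gamma .\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{ws}}\label{wsproof}
By \eqref{I}, the hypothesis in each of the three cases says that $I>\frac12$. Proposition \ref{region} with $\delta=\frac12$ and the compactness of $[0,\infty]\times\T$ give $\varepsilon>0$ such that $\ell\ge(\frac12+\varepsilon)\rho_0>0$ everywhere. In particular $\rho_0<2$. As long as $\rho\le2$, Lemmas \ref{conv} and \ref{key} yield
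\[\rho=\rho_0/J\le(\tfrac12+\varepsilon)^{-1}<2 .\]
By continuity this bound holds on all of $[0,T)$. The last two paragraphs of the proof of Theorem \ref{gs} then show that $T=\infty$ and that $G$ is bounded. \qed

\medskip
We close by explaining \eqref{wsstrong}. The identities \eqref{envelope} and \eqref{sign} hold for any value of $I$. They show that $C_1$ ends at $(P(t_1),1)$ and that $L_{t_1}=\frac12$ at this point. By \eqref{monotone}, $L_{t_1}(M,1)=1$, so $P(t_1)=M-\frac1{2A}$. The arc $C_2$ leaves this point into $\{q>1\}$ if and only if $P(t_1)<m$, which is \eqref{wsstrong}.

\end{document}
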